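\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\diver}{\operatorname{div}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}_1}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\btau}{\boldsymbol{\tau}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title{Finite time blow-up from smooth data for a phase field model\\ coupled to viscoelasticity with large deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
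\maketitle

\begin{abstract}
We consider an incompressible mixture of a viscous liquid and a Kelvin--Voigt solid at large strains, in Eulerian coordinates and without any regularization. The phase field is transported by the flow and the elastic modulus vanishes in the liquid. The stored energy grows faster than any power, as the convex exponential law of Fung for soft tissues does. We prove that smooth solutions can blow up in finite time, in two and three space dimensions, with or without inertia, for every positive viscosity and with no external force. The initial data are arbitrarily small compactly supported $C^\infty$ perturbations of the liquid at rest, and the deformation gradient comes from a volume preserving diffeomorphism. The proof turns a Lavrentiev phenomenon into a singularity. We build a chain of elastic beads which smooth motions of small energy cannot pull apart, but whose stress does no work on a velocity field of finite dissipation that separates the beads. In three dimensions with inertia we also show that the stress of hyperviscous approximations concentrates at a point, so that it obeys no uniform $L^2$ bound.
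\end{abstract}

\section{Introduction}
An elastic body and the liquid around it can be described by a single velocity field, together with a transported deformation gradient and a phase variable which switches the elastic stress off in the liquid \cite{LW,MAA}. Agosti, Colli, Garcke and Rocca \cite{ACGR} derived a thermodynamically consistent class of such models, with polyconvex energies and with soft biological tissues in view. They proved existence of global weak solutions for a Neo--Hookean energy, a uniformly positive modulus $f(\phi)$, and an artificial diffusion in the equation for the deformation gradient. They observed that a realistic modulus satisfies $f(0)=0$ and that the diffusion destroys the kinematics, and they left the polyconvex case for later work. Degenerate moduli and energies of polynomial growth are treated in \cite{ACGR2} with another regularization. Roub\'i\v{c}ek \cite{R} keeps the kinematics and adds a higher order viscosity instead.

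Behind these works lies a basic question: does the physical viscosity alone keep solutions smooth? For a Hookean material with constant modulus, solutions are global near equilibrium \cite{LLZ}, and continuation criteria are known for large data \cite{CM,KMT}. With stress diffusion there is global regularity in two dimensions \cite{CK}. Global weak solutions without stress diffusion were obtained in \cite{LM,M} for related models in which the stress is bounded in $L^2$. On the negative side, a free boundary can intersect itself \cite{DMS}. Unforced blow-up from smooth data has recently been obtained for the Euler and porous media equations by cascades of oscillations (see \cite{ABC,Z1,Z2}, where \cite{Z1} is an exposition of a construction by OpenAI). We know of no published example of a singularity in the bulk, from smooth data and without forcing, for a viscous incompressible polyconvex material.

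In the present paper we give such examples for the system
\begin{equation}\label{sys}
\begin{cases}
\gamma\left(\partial_t\bv+(\bv\cdot\nabla)\bv\right)-\nu\Delta\bv+\nabla q=\diver\bT,\qquad \diver\bv=0,\\
\bT=f(\phi)\,\partial_{\bF}W(\bF)\bF^T-\sigma\nabla\phi\otimes\nabla\phi,\\
\partial_t\bF+(\bv\cdot\nabla)\bF=(\nabla\bv)\bF,\\
\partial_t\phi+\bv\cdot\nabla\phi=0.
\end{cases}
\end{equation}
Here $\bv$ is the velocity, $q$ the pressure, $\bF$ the deformation gradient and $\phi$ the solid fraction. The constants $\gamma\ge0$, $\nu>0$ and $\sigma\ge0$ measure inertia, viscosity and capillarity. The model case is the mixture rule combined with the Fung--Demiray law \cite{F,D},
\begin{equation}\label{fung}
f(\phi)=\phi,\qquad W(\bF)=e^{|\bF|^2-d}-1 .
\end{equation}
Our contributions are the following:
\begin{itemize}
\item Finite time blow-up from arbitrarily small $C^\infty$ data for $\gamma=0$, in bounded domains with the no-slip condition, for $d=2,3$;
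\item The same result for $\gamma>0$ in $\R^2$ and $\R^3$, starting from an undeformed solid;
\item A lower bound on the concentration of the stress for hyperviscous approximations in $\R^3$, which rules out the $L^2$ estimate used in \cite{LM,M}.
\end{itemize}

The idea is as follows. The initial solid contains a chain of beads which meet at cusps. Although the modulus vanishes to infinite order there, the growth of $W$ makes the chain almost rigid under smooth deformations of small energy. On the other hand, there is a solenoidal $H^1$ field $\bxi$ which translates each bead and pulls the beads apart. The stress of a smooth solution does no work on $\bxi$ inside the chain. If the data drive the flow in the direction of $\bxi$, an energy estimate therefore forces the beads to separate, which is a contradiction.

The geometry comes from examples of the Lavrentiev gap. In three dimensions we use a single contact point, as in Zhikov's checkerboard \cite{Zh}. In two dimensions we use a Cantor set of contact points and average a one-point field against the Cantor measure, as Balci, Diening and Surnachev do \cite{BDS}. That non-smooth rigid bodies in contact can have a relative velocity at finite dissipation is known from the study of collisions \cite{S,GH}. What is new here is the use of these ideas in an evolution problem with smooth data, where the geometry moves and has to be controlled by the energy alone.

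Section 2 fixes the notation and Section 3 presents the model. Section 4 contains the theorems and their proofs. Section 5 states what remains open.

\section{Notation}
Let $d\in\{2,3\}$. We write $x=(x_1,x')\in\R\times\R^{d-1}$, and $\nabla'$, $\diver'$ act on $x'$. The ball of radius $r$ about the origin is $B_r$. For matrices, $\mathbf A:\mathbf B$ is the Frobenius product and $\dev\mathbf A$ is the trace-free part. We set $(\nabla\bv)_{ij}=\partial_jv_i$ and $\mathbf E(\bv)=\nabla\bv+(\nabla\bv)^T$. The $L^2$ product and norm are $(\cdot,\cdot)$ and $\|\cdot\|$. The letters $c,C$ denote positive constants which may change from line to line.

Let $R_i$ be the reflection which changes the sign of $x_i$. Fields are called \emph{symmetric} if, for all $i$,
\[
\phi(R_ix)=\phi(x),\qquad \bv(R_ix)=R_i\bv(x),\qquad \bF(R_ix)=R_i\bF(x)R_i .
\]
The flow of $\bv$ is denoted by $X_t$, with $X_0=\id$.

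\section{The model}
For an elastic energy $f(\phi)W(\bF)$, the unregularized incompressible model of \cite{ACGR} consists of the first three lines of \eqref{sys} with $\gamma=0$ and of the Cahn--Hilliard equation
\[
\partial_t\phi+\bv\cdot\nabla\phi=\diver(b(\phi)\nabla\mu),
\]
where $\mu$ is the chemical potential. System \eqref{sys} is the case of zero mobility $b$, in which the solid does not diffuse through the liquid. Since $\phi$ will be uniformly small, our solutions also solve the model for any mobility which vanishes near $\phi=0$. We put $\btau(\bF)=\partial_{\bF}W(\bF)\bF^T$.

\subsection{Energy estimate}
The transport equations give
\begin{equation}\label{lag}
\phi\circ X_t=\phi_0,\qquad \nabla\phi\circ X_t=(\nabla X_t)^{-T}\nabla\phi_0,\qquad \bF\circ X_t=(\nabla X_t)\bF_0 .
\end{equation}
Since $X_t$ preserves volume, it follows that
\begin{equation}\label{work}
\frac{dE}{dt}=(\bT,\nabla\bv),\qquad E:=\int f(\phi)W(\bF)+\frac\sigma2|\nabla\phi|^2 .
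\end{equation}
This identity does not use the momentum balance. If $\phi_0$ is a sum of two functions with disjoint supports, it therefore holds for each of the two parts separately. Testing the momentum balance with $\bv$ we obtain
\begin{equation}\label{energy}
\frac{d}{dt}\Big(\frac\gamma2\|\bv\|^2+E\Big)+\nu\|\nabla\bv\|^2=0 .
\end{equation}

\section{Finite time blow-up}
We make the following assumptions.
\begin{itemize}
\item[\bf A0] If $\gamma=0$, then $\Omega$ is a bounded $C^\infty$ domain which contains the origin and is invariant under all $R_i$, and $\bv=\mathbf 0$ on $\partial\Omega$. If $\gamma>0$, then $\Omega=\R^d$.
\item[\bf A1] $f\in C^\infty(\R)$, $f(0)=0$ and $f'(0)>0$.
\item[\bf A2] $W\in C^\infty(\R^{d\times d})$ and $W(\mathbf Q_1\bF\mathbf Q_2)=W(\bF)$ for orthogonal $\mathbf Q_1,\mathbf Q_2$. On $SL(d)$ the function $W$ is nonnegative and vanishes exactly on $SO(d)$. The shear modulus is positive, that is, for some $G>0$,
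\[
\dev\btau(\bI+\mathbf A)=G(\mathbf A+\mathbf A^T)+O(|\mathbf A|^2)\quad\text{as }\mathbf A\to\mathbf 0,\ \ \bI+\mathbf A\in SL(d).
\]
\item[\bf A3] For every $p$, $W(\bF)/|\bF|^p\to\infty$ as $|\bF|\to\infty$ in $SL(d)$.
\end{itemize}
The convex energy \eqref{fung} satisfies {\bf A2} and {\bf A3}, and so does its sum with a Neo--Hookean or Mooney--Rivlin energy. We write $T^*$ for the maximal existence time of the smooth solution (see Lemma \ref{lem:local}).

\begin{thm}[Without inertia]\label{thm:1}
Let $d\in\{2,3\}$, $\gamma=0$, $\nu>0$, $\sigma\ge0$, and assume {\bf A0}--{\bf A3}. For every $k\in\mathbb N$ and $\delta>0$ there are $0\le\phi_0\in C_c^\infty(\Omega)$ and a smooth volume preserving diffeomorphism $Y$ of $\Omega$, equal to the identity near $\partial\Omega$, such that the data $\phi_0$ and $\bF_0=\nabla Y\circ Y^{-1}$ satisfy
\[
\|\phi_0\|_{C^k}+\|\bF_0-\bI\|_{C^k}<\delta\qquad\text{and}\qquad T^*<\infty .
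\]
Moreover,
\begin{equation}\label{blow}
\int_0^{T^*}\|\nabla\bv\|_{L^\infty}\,dt=\infty,\qquad \limsup_{t\uparrow T^*}\ \sup_{\{\phi(t)>0\}}|\bF(t)|=\infty .
\end{equation}
\end{thm}

\begin{thm}[With inertia]\label{thm:2}
Let $d\in\{2,3\}$, $\gamma,\nu>0$, $\sigma\ge0$, and assume {\bf A0}--{\bf A3}. For every $k\in\mathbb N$ and $\delta>0$ there are $0\le\phi_0\in C_c^\infty(\R^d)$ and a solenoidal $\bv_0\in C_c^\infty(\R^d;\R^d)$ with
\[
\|\phi_0\|_{C^k}+\|\bv_0\|_{C^k}+\|\bv_0\|_{L^d}<\delta
\]
such that the solution with $\bF_0=\bI$ satisfies $T^*<\infty$ and $\int_0^{T^*}\|\nabla\bv\|_{L^\infty}\,dt=\infty$.
\end{thm}

\begin{thm}[Concentration of the stress]\label{thm:3}
For $d=3$ the data in Theorem \ref{thm:2} can be chosen so that the following holds. Add $\kappa(-\Delta)^3\bv$, $\kappa>0$, to the left hand side of the momentum balance, and let $\bT_\kappa$ be the stress of the resulting global smooth solution. There are $t_*,r_*,c>0$ such that
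\[
\liminf_{\kappa\to0}\int_0^{t_*}\!\!\int_{B_r}|\bT_\kappa|\ge c\,r\qquad\text{for all }0<r<r_* .
\]
In particular, $\|\bT_\kappa\|_{L^1(0,t_*;L^p)}\to\infty$ as $\kappa\to0$ for every $p>3/2$.
\end{thm}

The three proofs share a construction, which we carry out in the following steps:
\begin{itemize}
\item[\bf Step 1] We define the chain and a smooth modulus supported on it;
\item[\bf Step 2] We show that deformations of small energy keep the chain in place and keep its cusps sharp;
\item[\bf Step 3] We construct a velocity field which separates the beads of the deformed chain.
\end{itemize}

\subsection{Preliminary lemmas}
The local theory is standard (compare \cite{KMT,LLZ}), and we recall the estimates behind it.
\begin{lem}\label{lem:local}
Let $\phi_0$, $\bF_0-\bI$ and, if $\gamma>0$, the solenoidal field $\bv_0$ belong to $H^s$ for all $s$. Then \eqref{sys} has a unique solution with this regularity on a maximal interval $[0,T^*)$. If $T^*<\infty$, then $\int_0^{T^*}\|\nabla\bv\|_{L^\infty}=\infty$. Symmetric data give symmetric solutions. For $\gamma>0$ the same holds with the additional term $\kappa(-\Delta)^3\bv$.
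\end{lem}
\begin{proof}
The vector $\bU=(\phi,\nabla\phi,\bF-\bI)$ solves a transport system whose right hand side is linear in $\nabla\bv$ and affine in $\bU$. The stress $\bT$ is a smooth function of $\bU$ which vanishes at $\bU=\mathbf 0$. For integers $s\ge3$, the Moser inequalities give
\[
\frac d{dt}\|\bU\|_{H^s}\le C\|\nabla\bv\|_{L^\infty}\|\bU\|_{H^s}+C(1+\|\bU\|_{L^\infty})\|\nabla\bv\|_{H^s},\qquad
\|\bT\|_{H^s}\le C(\|\bU\|_{L^\infty})\|\bU\|_{H^s}.
\]
If $\gamma=0$, Stokes regularity gives $\|\bv\|_{H^{s+1}}\le C\|\bT\|_{H^s}$. If $\gamma>0$ we have, for any $\kappa\ge0$,
\[
\gamma\frac d{dt}\|\bv\|_{H^s}^2+\nu\|\nabla\bv\|_{H^s}^2\le C\|\nabla\bv\|_{L^\infty}\|\bv\|_{H^s}^2+C\|\bT\|_{H^s}^2 .
\]
These bounds and the $L^2$ estimate for differences yield existence and uniqueness by the usual iteration. If $\int\|\nabla\bv\|_{L^\infty}$ is finite, then $\bU$ is bounded by \eqref{lag}, and Gronwall's lemma bounds all the $H^s$ norms. Symmetry follows from uniqueness and {\bf A2}.
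\end{proof}

We also use the rigidity estimate of Friesecke, James and M\"uller \cite[Theorem 3.1]{FJM}.
\begin{lem}\label{lem:FJM}
Let $B\subset\R^d$ be a ball. For each $X\in H^1(B;\R^d)$ there is $\mathbf Q\in SO(d)$ such that $\|\nabla X-\mathbf Q\|_{L^2(B)}\le C\|\dist(\nabla X,SO(d))\|_{L^2(B)}$, where $C$ depends only on $d$.
\end{lem}

\subsection{Step 1: The chain and its modulus}
If $d=3$, let $K=\{0\}$ and let $m$ be the Dirac mass at $0$. If $d=2$, let $K$ be the middle thirds Cantor set built on $[-1,1]$ and let $m$ be its natural probability measure, so that
\begin{equation}\label{frost}
m(J)\le C|J|^{\log2/\log3}\quad\text{for all intervals }J\qquad(d=2).
\end{equation}
Put $D(s)=\dist(s,K)$. In both cases $K$ has measure zero and $\int_{-2}^2D^{-0.02}<\infty$. For $d=2$ the latter follows by summing over the gaps, since $\sum_l2^l3^{-0.98\,l}<\infty$. Moreover, $K$ is porous: every interval of length $L$ contains a subinterval of length $cL$ on which $D\ge cL$.

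Let $I_j$ be the maximal closed dyadic intervals $I\subset[-2,2]$ with $100|I|\le\dist(I,K)^2$. Denote their centres by $s_j$ and their lengths by $r_j$. They have disjoint interiors and cover $[-2,2]\setminus K$. Since the parent of $I_j$ violates the defining inequality,
\begin{equation}\label{whit}
cD(s)^2\le r_j\le\frac{D(s)^2}{100}\quad\text{for }s\in I_j,\qquad\text{and hence}\qquad\sum_jr_j^{0.99}\le C\int_{-2}^2D^{-0.02}<\infty .
\end{equation}
Let $\cB_j$ be the open ball of centre $s_j\be$ and radius $2r_j$. The \emph{chain} is the set $S=\bigcup_j\cB_j$. Its closure lies in $B_3$ and contains the segment $[-2,2]\be$. The balls accumulate only at $K\be$, so $\overline S\setminus S$ is a null set. We denote by $\cB_*$ the ball whose interval contains the point $2$, and we fix $N=100d$.

\begin{lem}\label{lem:weight}
There is a symmetric $0\le\beta\in C_c^\infty(B_3)$ with $\{\beta>0\}=S$ such that
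\begin{equation}\label{LN}
\int_{\cB_j}|\bF|^N\le C+\int_S\beta\,W(\bF)
\end{equation}
for all $j$ and all measurable $\bF:S\to SL(d)$.
\end{lem}
\begin{proof}
For $z>0$ let $\Theta(z)=\sup_{\bF\in SL(d)}\left(|\bF|^N-zW(\bF)\right)$. This function is nonincreasing and at least $1$. By {\bf A3} we have $W\ge|\bF|^p-C_p$ for every $p>N$, so that
\begin{equation}\label{theta}
\Theta(z)\le C_p\,z^{-N/(p-N)}\qquad\text{for }0<z\le1 .
\end{equation}
For $i\ge0$, let $l_i$ be the largest $l\in\{0,\dots,i\}$ with $\Theta(4^{-il})\le\Theta(1)2^{i/2}$. Since $p$ in \eqref{theta} is arbitrary, $l_i\to\infty$. Take $0\le\varphi\in C_c^\infty((1/4,2))$ equal to $1$ on $[1/2,1]$, and set
\[
\omega(s)=\sum_{i\ge0}2^{-il_i}\varphi(2^is).
\]
The series converges in every $C^k(\R)$. Thus $\omega$ is smooth and vanishes for $s\le0$, hence to infinite order at $0$. On $[2^{-i-1},2^{-i}]$ we have $\omega\ge2^{-il_i}$. Therefore
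\begin{equation}\label{omega}
\omega(s)>0\quad\text{and}\quad\Theta(\omega(s)^2)\le Cs^{-1/2}\qquad\text{for }0<s\le1 .
\end{equation}
Define
\[
\beta(a)=\sum_j\omega(r_j)\,\omega\Big(1-\frac{|a-s_j\be|^2}{4r_j^2}\Big).
\]
The $j$-th term has $C^k$ norm at most $C_k\omega(r_j)r_j^{-k}\le C_kr_j$, and $\sum_jr_j=4$. Hence $\beta$ is smooth. It is symmetric and positive exactly on $S$. From $\Theta(yz)\le\Theta(y^2)+\Theta(z^2)$ and \eqref{omega} we get $\int_{\cB_j}\Theta(\beta)\le Cr_j^{d-1/2}\le C$. Integrating the inequality $|\bF|^N\le\beta W(\bF)+\Theta(\beta)$ gives \eqref{LN}.
\end{proof}

\subsection{Step 2: Rigidity of the chain}
We call $X\in C^1(\overline{B_3};\R^d)$ \emph{admissible} if it is injective, satisfies $\det\nabla X=1$, commutes with every $R_i$ and preserves the sign of every coordinate. The flow of a smooth symmetric solenoidal velocity is admissible. An admissible map satisfies $X(s\be)=\chi(s)\be$, where $\chi$ is increasing, of class $C^1$, and $\chi(0)=0$. We set
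\[
\cW(X)=\int_S\beta\,W(\nabla X).
\]

\begin{lem}\label{lem:rigid}
The following statements hold for admissible maps.
\begin{itemize}
\item[(a)] If $\cW(X)\le1$, then $|\chi(s)-\chi(s')|\ge c|s-s'|^{1.04}$ for $s,s'\in[-2,2]$.
\item[(b)] If $\cW(X_n)\to0$, then $X_n\to\id$ uniformly on $\overline S$.
\item[(c)] There is $e_0\in(0,1]$ such that $\cW(X)\le e_0$ implies $X(\overline S)\subset B_4$ and
\[
X(S)\subset\mathcal C_X:=\{x\in B_4:\ |x'|<\dist(x_1,\chi(K))\}.
\]
\end{itemize}
\end{lem}
\begin{proof}
If $\cW(X)\le1$, then \eqref{LN} and Morrey's inequality give
\begin{equation}\label{morrey}
|X(a)-X(\tilde a)|\le C|a-\tilde a|^{0.99}\qquad\text{for }a,\tilde a\in\cB_j,
\end{equation}
with $C$ independent of $j$ and $X$.

(a) Let $L=|s-s'|\le1$ and $\ell=|\chi(s)-\chi(s')|$. By porosity, there is an interval $J$ between $s$ and $s'$, of length $cL$, on which $D\ge cL$. Consider the cylinder $\{a_1\in J,\ |a'|<c'L^2\}$. If $c'$ is small, \eqref{whit} shows that each point $a$ of the cylinder lies in a ball $\cB_j$ which also contains $a_1\be$. By \eqref{morrey}, $|X(a)-\chi(a_1)\be|\le CL^{1.98}$. The image of the cylinder thus lies in a cylinder of radius $CL^{1.98}$ and length $\ell+CL^{1.98}$. Since $X$ preserves volume,
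\[
L^{1+2(d-1)}\le C(\ell+L^{1.98})L^{1.98(d-1)},\qquad\text{so that}\qquad\ell\ge cL^{1.04}-L^{1.98}.
\]
This proves (a) when $L$ is below a fixed constant. For larger $L$ it follows from the monotonicity of $\chi$.

(b) Fix $j$. As $\beta>0$ on $\cB_j$, we have $W(\nabla X_n)\to0$ in measure there. By {\bf A2} and {\bf A3}, $\dist(\nabla X_n,SO(d))\to0$ in measure, and then in $L^2(\cB_j)$ by \eqref{LN}. Lemma \ref{lem:FJM} provides rotations $\mathbf Q_n$ with $\nabla X_n-\mathbf Q_n\to\mathbf 0$ in $L^2(\cB_j)$.

The ball $\cB_j$ is invariant under $R_2,\dots,R_d$, so the mean of $\nabla X_n$ over it is diagonal. For $i\ge2$ its $i$-th diagonal entry is nonnegative, as one sees by integrating in $a_i$ and using that $(X_n)_i$ has the sign of $a_i$. The only rotation with these properties is $\bI$. Hence $\nabla X_n\to\bI$ in $L^2(\cB_j)$, and in $L^{N-1}(\cB_j)$ by \eqref{LN}. The oscillation $o_{n,j}$ of $X_n-\id$ over $\cB_j$ therefore tends to zero.

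By \eqref{morrey}, $o_{n,j}\le Cr_j^{0.99}$ for large $n$. Thus $\sum_jo_{n,j}\to0$ by \eqref{whit} and dominated convergence. Now $\chi_n$ is of class $C^1$, $\chi_n(0)=0$ and $K$ is a null set, so $|\chi_n(s)-s|\le\sum_jo_{n,j}$ on $[-2,2]$. It follows that $|X_n-\id|\le2\sum_jo_{n,j}$ on $\overline S$.

(c) Let $\varsigma=\sup_{\overline S}|X-\id|$. By (b), $\varsigma$ is as small as we wish if $e_0$ is small, and in particular $X(\overline S)\subset B_4$. For the second inclusion it is enough to check that
\[
2|X(a)-\chi(s_j)\be|<\dist(\chi(s_j),\chi(K))\qquad\text{for }a\in\cB_j .
\]
By \eqref{morrey} and (a), the left hand side is at most $CD(s_j)^{1.98}$ and the right hand side is at least $cD(s_j)^{1.04}$. The inequality thus holds if $D(s_j)\le D_0$, where $D_0>0$ does not depend on $X$. If $D(s_j)>D_0$, we bound the left hand side by $4r_j+4\varsigma\le D(s_j)/10+4\varsigma$, and the right hand side from below by $D(s_j)-2\varsigma$. It is then enough that $\varsigma<D_0/10$.
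\end{proof}

\subsection{Step 3: The separating velocity field}
For a scalar function $g$, the field
\[
\mathcal V[g]=\frac1{d-1}\big(\diver'(g\,x'),\,-\partial_1(g\,x')\big)
\]
is solenoidal, and it equals $g\,\be$ where $g$ is locally constant. Let $H:\R\to[-1,1]$ be smooth and odd, with $H=1$ on $[1,\infty)$. Let $\zeta\in C_c^\infty(B_5)$ be radial and equal to $1$ on $B_4$. For $|y|<4$ put
\[
g^y(x)=\zeta(x)\,H\Big(\frac{x_1-y}{|x'|}\Big).
\]
The second factor is homogeneous of degree zero about $y\be$ and smooth away from this point. Hence $\mathcal V[g^y]$ is a compactly supported solenoidal $W^{1,1}$ field, with
\begin{equation}\label{onept}
|\mathcal V[g^y]|\le C,\qquad|\nabla\mathcal V[g^y]|\le C|x-y\be|^{-1}.
\end{equation}
For an admissible $X$ with $\cW(X)\le e_0$ we define
\[
g_X=\int_Kg^{\chi(s)}\,dm(s),\qquad\bxi_X=\mathcal V[g_X].
\]
For $X=\id$ we write $g_0$ and $\bxi_0$. Both are smooth outside $K\be$, and $\bxi_0$ is symmetric.

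\begin{lem}\label{lem:xi}
The field $\bxi_X$ is solenoidal and bounded in $H^1_0(B_5;\R^d)$, uniformly in $X$. It satisfies
\begin{equation}\label{free}
\nabla\bxi_X=\mathbf 0\ \text{ on }X(S),\qquad\bxi_X=\be\ \text{ on }X(\cB_*).
\end{equation}
Moreover, as $e\to0$,
\[
\varrho(e):=\sup\big\{\|X-\id\|_{L^\infty(S)}+\|\bxi_X-\bxi_0\|_{H^1}:\ X\text{ admissible},\ \cW(X)\le e\big\}\to0 .
\]
\end{lem}
\begin{proof}
We claim that
\begin{equation}\label{pot}
\int_K\frac{dm(s)}{|x-\chi(s)\be|}\le C\,\Gamma(x),\qquad\Gamma(x):=\begin{cases}|x|^{-1},&d=3,\\|x_2|^{-2/5},&d=2.\end{cases}
\end{equation}
For $d=3$ this holds because $\chi(0)=0$. For $d=2$ we have $\log2/\log3>1.04\cdot\frac35$. By \eqref{frost} and Lemma \ref{lem:rigid}(a), $m\{s:|\chi(s)-x_1|\le r\}\le Cr^{3/5}$ for all $r>0$. A dyadic decomposition then bounds the integral by $C\sum_{l\ge0}(2^l|x_2|)^{-2/5}$, which proves the claim.

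Since $\Gamma\in L^2(B_5)$, the $H^1$ bound follows from \eqref{onept} and \eqref{pot}. If $\cW(X_n)\to0$, then $\chi_n\to\id$ uniformly on $K$ by Lemma \ref{lem:rigid}(b). So $\bxi_{X_n}\to\bxi_0$ and $\nabla\bxi_{X_n}\to\nabla\bxi_0$ at every point with $x'\ne0$. Dominated convergence gives $\varrho(e)\to0$.

On the open set $\mathcal C_X$ we have $g_X=\int_K\operatorname{sgn}(x_1-\chi(s))\,dm(s)$, which is locally constant. Together with Lemma \ref{lem:rigid}(c), this gives the first part of \eqref{free}. The set $X(\cB_*)$ is connected and contains a point of the axis to the right of $\chi(K)$, which gives the second part.
\end{proof}

The next lemma says that a smooth velocity cannot stay close to a positive multiple of the separating field.

\begin{lem}\label{lem:key}
Let $\bv$ be a smooth symmetric solenoidal velocity whose flow satisfies $\cW(X_t)\le e\le e_0$ for $0\le t\le t_0$. Put $\bxi(t)=\bxi_{X_t}$. Then, for every $\alpha>0$,
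\begin{equation}\label{key}
\alpha t_0\le\varrho(e)+|\cB_*|^{-1/2}\int_0^{t_0}\|\bv-\alpha\bxi\|\,dt .
\end{equation}
\end{lem}
\begin{proof}
By volume preservation and \eqref{free},
\[
\frac d{dt}\int_{\cB_*}X_t\cdot\be=\int_{X_t(\cB_*)}\bv\cdot\be\ge\alpha|\cB_*|-|\cB_*|^{1/2}\|\bv-\alpha\bxi\| .
\]
The integral of the left hand side over $(0,t_0)$ is at most $|\cB_*|\varrho(e)$.
\end{proof}

From now on, $h$ denotes the smooth increasing inverse of $f$ near $0$.

\subsection{Blow-up in the case without inertia}
We prove Theorem \ref{thm:1}. After a dilation in space, which only changes $\sigma$, and a dilation in time, we may assume that $\overline{B_6}\subset\Omega$ and $\nu=1$. Let $C_P$ be the Poincar\'e constant of $\Omega$ and fix $\eta=|\cB_*|^{1/2}/(8C_P)$.

\medskip\noindent\textit{Part I: the initial data.}
We add to the chain a second, prestrained body which drives the flow. Since $\nabla\bxi_0=\mathbf 0$ a.e.\ on $\overline S$, there is a symmetric $\vartheta\in C_c^\infty(B_6\setminus\overline S)$ with $0\le\vartheta\le1$ and
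\[
\|(1-\vartheta)\mathbf E(\bxi_0)\|\le\eta/2 .
\]
Take a symmetric $\tilde\vartheta\in C_c^\infty(B_6\setminus\overline S)$ equal to $1$ near $\supp\vartheta$. The field $\mathbf z=\mathcal V[\tilde\vartheta g_0]$ is smooth, symmetric and solenoidal. It vanishes near $\overline S\cup\partial\Omega$ and equals $\bxi_0$ near $\supp\vartheta$.

Let $Y$ be the flow of $-\mathbf z$ at time $\epsilon$, and let $\bF_0=\nabla Y\circ Y^{-1}$. Then $\bF_0=\bI$ near $\overline S$, and $\bF_0=\bI-\epsilon\nabla\mathbf z+O(\epsilon^2)$ in $C^k$. Put $\rho_0^D=\vartheta/(G\epsilon)$. By {\bf A2}, $\rho_0^D\dev\btau(\bF_0)=-\vartheta\mathbf E(\bxi_0)+O(\epsilon)$. We fix $\epsilon>0$ so small that $\bF_0-\bI$ is as small as the theorem requires and
\begin{equation}\label{drive0}
\|\rho_0^D\dev\btau(\bF_0)+\mathbf E(\bxi_0)\|\le3\eta/4 .
\end{equation}
For a large integer $n$ we set
\[
\rho_0^S=n\beta,\qquad\phi_0=h\big(n^{-3}(\rho_0^S+\rho_0^D)\big).
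\]
Then $\phi_0\ge0$, and $\phi_0\to0$ in $C^k$ as $n\to\infty$. In the rest of this subsection, constants do not depend on $n$.

We pass to a slow time, replacing $\bv(x,t)$ by $n^3\bv(x,n^3t)$, and we keep the same notation. The stress and the energy are thereby multiplied by $n^3$. Let $\rho^S,\rho^D$ be transported by the flow, with initial values $\rho_0^S,\rho_0^D$. Their supports are disjoint, so $\bT=\bT^S+\bT^D$ and $E=E^S+E^D$, where, for $i\in\{S,D\}$,
\begin{align*}
\bT^i&=\rho^i\btau(\bF)-\sigma n^{-3}h'(n^{-3}\rho^i)^2\,\nabla\rho^i\otimes\nabla\rho^i,\\
E^i&=\int_\Omega\rho^iW(\bF)+\frac\sigma2n^{-3}h'(n^{-3}\rho^i)^2|\nabla\rho^i|^2\ \ge0 .
\end{align*}
We have $E^S(0)\le C/n$ and $E^D(0)\le C$. By \eqref{lag} and \eqref{energy},
\begin{equation}\label{en1}
n\,\cW(X_t)+\int_0^t\|\nabla\bv\|^2\le C\qquad\text{for all }t<T^* .
\end{equation}
For large $n$, Lemma \ref{lem:xi} therefore applies to $X_t$ for all $t<T^*$. We write $\bxi(t)=\bxi_{X_t}$. The function $\rho^S\ge0$ vanishes outside $X_t(S)$, and hence so does its gradient. Thus \eqref{free} gives
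\begin{equation}\label{nowork}
(\bT^S,\nabla\bxi)=0 .
\end{equation}

\medskip\noindent\textit{Part II: the driving stress persists.}
We show that there is $t_0\in(0,1]$, independent of $n$, such that for all large $n$
\begin{equation}\label{drive}
\|\dev\bT^D(t)+\mathbf E(\bxi(t))\|\le3\eta\qquad\text{for }t<\min(t_0,T^*).
\end{equation}
Choose smooth open sets $\supp\vartheta\subset O_0\Subset O_1\Subset O_2\Subset\Omega\setminus\overline S$. For large $n$, \eqref{en1} and Lemma \ref{lem:xi} show that $X_t(S)$ never meets $O_2$. Hence $\bT=\bT^D$ in $O_2$, and interior regularity for the Stokes system gives
\begin{equation}\label{interior}
\|\bv\|_{H^3(O_1)}\le C\big(\|\bT^D\|_{H^2}+\|\nabla\bv\|\big).
\end{equation}
Let $\lambda$ be transported by the flow, with initial value in $C_c^\infty(O_0)$ and equal to $1$ on $\supp\vartheta$. The vector $\bU=(\rho^D,\nabla\rho^D,\lambda\bF)$ is supported in $X_t(O_0)$, and its material derivative is bilinear in $\nabla\bv$ and $\bU$. The stress $\bT^D$ is a function of $\bU$ whose derivatives are bounded on bounded sets, uniformly for large $n$. The number $M=\|\bU(0)\|_{H^2}$ does not depend on $n$.

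As long as $t\le1$, $X_t(\overline{O_0})\subset O_1$ and $\|\bU\|_{H^2}\le2M$, we have $\|\bT^D\|_{H^2}\le C$. By \eqref{en1} and \eqref{interior} we then get $\int_0^t\|\bv\|_{H^3(O_1)}\le C\sqrt t$. Since $H^2$ is an algebra embedded in $L^\infty\cap W^{1,4}$, the transport system also yields
\[
\sup_{\overline{O_0}}|\partial_tX_t|+\Big|\frac d{dt}\|\bU\|_{H^2}\Big|+\|\partial_t\bT^D\|\le C\|\bv\|_{H^3(O_1)} .
\]
By continuity, the conditions on $X_t$ and $\bU$ hold for all $t<\min(t_0,T^*)$ if $t_0$ is small, independently of $n$. Decreasing $t_0$, we also obtain $\|\bT^D(t)-\bT^D(0)\|\le\eta$.

For large $n$, the capillary part of $\bT^D(0)$ has norm at most $\eta/4$, and $\|\mathbf E(\bxi(t)-\bxi_0)\|\le2\varrho(C/n)\le\eta$. Together with \eqref{drive0}, this proves \eqref{drive}.

\medskip\noindent\textit{Part III: $T^*\le t_0$ for large $n$.}
Suppose that $T^*>t_0$. At each time $t<t_0$ we test the Stokes system with the solenoidal field $\bu=\bv-\bxi\in H_0^1$. By \eqref{nowork} and \eqref{work}, $(\bT^S,\nabla\bu)=dE^S/dt$. Also $((\nabla\bxi)^T,\nabla\bu)=0$ and $\operatorname{tr}\nabla\bu=0$. Using \eqref{drive}, we find
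\[
\|\nabla\bu\|^2+\frac{dE^S}{dt}=-\big(\dev\bT^D+\mathbf E(\bxi),\nabla\bu\big)\le\frac12\|\nabla\bu\|^2+\frac92\eta^2 .
\]
Since $E^S\ge0$ and $E^S(0)\le C/n$, for large $n$ we get
\[
\int_0^{t_0}\|\nabla\bu\|^2\le16\eta^2t_0,\qquad\text{hence}\qquad\int_0^{t_0}\|\bu\|\le4C_P\eta\,t_0=\tfrac12|\cB_*|^{1/2}t_0 .
\]
Lemma \ref{lem:key} with $\alpha=1$ now gives $t_0/2\le\varrho(C/n)$, which is false for large $n$. We fix such an $n$. Then $T^*\le t_0$, and the first statement in \eqref{blow} follows from Lemma \ref{lem:local}.

\medskip\noindent\textit{Part IV: the solid is stretched without bound.}
Suppose that $\bF$ is bounded on $P_t=\{\phi(t)>0\}$, uniformly for $t<T^*$. By \eqref{lag} and $\det\nabla X_t=1$, the fields $\nabla\phi$ and $\bT$ are bounded as well. Let $y(t)$ be the $C^{1/2}(\overline{P_t})$ norm of $(\phi,\nabla\phi,\bF)$. As $\bT$ vanishes outside the open set $P_t$, we have $\|\bT\|_{C^{1/2}}\le Cy$.

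By Part II, $P_t$ stays in a fixed compact subset of $\Omega$. So $\bv$ differs from the whole space Stokes solution by a field all of whose derivatives are bounded in terms of $\|\bT\|_{L^\infty}$. The classical H\"older and logarithmic bounds for singular integrals give
\[
\|\nabla\bv\|_{C^{1/2}}\le Cy,\qquad\|\nabla\bv\|_{L^\infty}\le C\log(2+y).
\]
Differentiating H\"older quotients along pairs of trajectories which start in $\overline{P_0}$, we obtain
\[
y(t)\le C+C\int_0^t\big(\|\nabla\bv\|_{L^\infty}\,y+\|\nabla\bv\|_{C^{1/2}}\big)\le C+C\int_0^ty\log(2+y).
\]
Thus $y$ and $\|\nabla\bv\|_{L^\infty}$ are bounded on $[0,T^*)$, which contradicts Part III. Theorem \ref{thm:1} is proved.\qed

\subsection{Blow-up in the case with inertia}\label{sec:inertia}
We prove Theorem \ref{thm:2}. The flow is now driven by the initial velocity. For a large integer $n$, we measure lengths in units of $n$, times in units of $\gamma n^2/\nu$, and velocities in units of $\nu/(\gamma n)$. The momentum balance becomes
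\[
\partial_t\bv+(\bv\cdot\nabla)\bv-\Delta\bv+\nabla q=\diver\bT,\qquad\bT=\frac\gamma{\nu^2}\big(n^2f(\phi)\btau(\bF)-\sigma\nabla\phi\otimes\nabla\phi\big),
\]
and the transport equations are unchanged.

Let $\eta=|\cB_*|^{1/2}/4$, and let $\mathbf V$ be a radial mollification of $\bxi_0$ with $\|\mathbf V-\bxi_0\|\le\eta$. For $\epsilon\in(0,1]$ we take, in the new variables, the symmetric data
\[
\bv_0=\epsilon\mathbf V,\qquad\phi_0=h\Big(\frac{\nu^2\beta}{\gamma n}\Big),\qquad\bF_0=\bI .
\]
In the original variables, the $L^d$ norm of $\bv_0$ is $\epsilon\nu\gamma^{-1}\|\mathbf V\|_{L^d}$, and the $C^k$ norms of $\bv_0$ and $\phi_0$ tend to zero as $n\to\infty$. The smallness condition thus holds if $\epsilon$ is small and $n$ is large. Below, $n\ge1/\epsilon$ and constants do not depend on $\epsilon$ or $n$.

The initial elastic modulus is $n\beta$, the initial elastic energy is zero, and the initial capillary energy is $O(n^{-2})$. By \eqref{energy},
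\begin{equation}\label{en2}
\|\bv(t)\|^2+2n\,\cW(X_t)+2\int_0^t\|\nabla\bv\|^2\le\epsilon^2\|\mathbf V\|^2+Cn^{-2}\le C\epsilon^2 .
\end{equation}
For large $n$ the field $\bxi(t)=\bxi_{X_t}$ is therefore defined, and $(\bT,\nabla\bxi)=0$ as in \eqref{nowork}. We estimate the change of the momentum $\Pi(t)=(\bv(t),\bxi(t))$ from above and from below.

\medskip\noindent\textit{Upper bound.}
Integrating by parts, we have $\Pi(t)=\int_K\pi(t,\chi_t(s))\,dm(s)$, where
\[
\pi(t,y)=(\bv(t),\mathcal V[g^y])=\frac1{d-1}\int g^y\,x'\cdot(\partial_1\bv'-\nabla'v_1).
\]
Since $|x'||\partial_yg^y|\le C$, the function $\pi$ is of class $C^1$ and $|\partial_y\pi|\le C\|\nabla\bv\|$. The momentum balance and $(\bT,\nabla\bxi)=0$ give
\[
\frac{d\Pi}{dt}=(\bv\otimes\bv-\nabla\bv,\nabla\bxi)+\int_K\partial_y\pi(t,\chi_t(s))\,v_1(\chi_t(s)\be,t)\,dm(s).
\]
For $d=3$ the last integral vanishes, because $\bv(0,t)=\mathbf 0$ by symmetry. For $d=2$ we use the pointwise bound
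\[
|\bv(z)|\le C\int_{B_5}\frac{|\bv(x)|+|\nabla\bv(x)|}{|x-z|}\,dx\qquad(z\in B_4).
\]
With \eqref{pot}, it yields $\int_K|\bv(\chi_t(s)\be)|\,dm(s)\le C\|\bv\|_{H^1}$. In both cases, the embedding $H^1\subset L^4$ gives $|d\Pi/dt|\le C\|\bv\|_{H^1}^2+C\|\nabla\bv\|$. By \eqref{en2},
\[
|\Pi(t)-\Pi(0)|\le C_1\epsilon(\epsilon+\sqrt t)\qquad\text{for }t\le1,\ t<T^* .
\]
We fix $\epsilon,t_0\in(0,1]$ so small that $2C_1(\epsilon+\sqrt{t_0})\le\eta^2$ and that the required $L^d$ bound holds. If $T^*>t_0$, then
\begin{equation}\label{upper}
\sup_{t\le t_0}|\Pi(t)-\Pi(0)|\le\epsilon\eta^2/2 .
\end{equation}

\noindent\textit{Lower bound.}
We claim that, for $n$ large, every smooth symmetric solenoidal velocity on $[0,t_0]$ which starts from $\epsilon\mathbf V$ and obeys \eqref{en2} satisfies
\begin{equation}\label{lower}
\sup_{t\le t_0}|\Pi(t)-\Pi(0)|>\epsilon\eta^2 .
\end{equation}
Otherwise, as $\Pi(0)=\epsilon(\mathbf V,\bxi_0)$, we would have for large $n$ and all $t\le t_0$
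\begin{align*}
\|\bv-\epsilon\bxi\|^2&=\|\bv\|^2-2\epsilon\Pi+\epsilon^2\|\bxi\|^2\\
&\le\epsilon^2\|\mathbf V-\bxi_0\|^2+2\epsilon^2\eta^2+Cn^{-2}+C\varrho(C/n)\le4\epsilon^2\eta^2 .
\end{align*}
Lemma \ref{lem:key} with $\alpha=\epsilon$ would give $\epsilon t_0/2\le\varrho(C/n)$, which is false for large $n$.

We fix such an $n$. Since \eqref{upper} and \eqref{lower} are incompatible, $T^*\le t_0$. Lemma \ref{lem:local} completes the proof of Theorem \ref{thm:2}.\qed

\subsection{Concentration of the stress}
We prove Theorem \ref{thm:3}. Let $d=3$, and keep the variables, the data and the numbers $\epsilon,t_0,n$ of Section \ref{sec:inertia}. The change of units multiplies $\kappa$ by a fixed constant.

The energy identity now contains the further dissipation $\kappa\|\nabla\Delta\bv\|^2$. It bounds $\bv$ in $L^2(0,t;H^3)\subset L^2(0,t;W^{1,\infty})$, so the solution is global by Lemma \ref{lem:local}. Inequality \eqref{en2} still holds, and hence so does \eqref{lower}, for every $\kappa>0$. Note that $\bxi(t)=\bxi_0$, because $K=\{0\}$.

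For $0<r<1$ let $\mathbf z_r=\mathcal V[(1-\zeta(5x/r))g_0]$. This field is smooth and solenoidal, and it equals $\bxi_0$ outside $B_r$. Moreover, $|\nabla\mathbf z_r|\le C/r$ in $B_r$ and $\|\mathbf z_r-\bxi_0\|_{H^1}\le Cr^{1/2}$. By \eqref{free}, $\bT_\kappa:\nabla\mathbf z_r=0$ outside $B_r$.

We test the momentum balance with $\mathbf z_r$ and integrate in time. In the inertial and Newtonian terms we replace $\mathbf z_r$ by $\bxi_0$, at the cost of an error $Cr^{1/2}$, and estimate as in the proof of \eqref{upper}. We obtain
\[
\epsilon\eta^2<\sup_{t\le t_0}|\Pi(t)-\Pi(0)|\le\frac{\epsilon\eta^2}2+Cr^{1/2}+C\sqrt\kappa\,\|\mathbf z_r\|_{H^3}+\frac Cr\int_0^{t_0}\!\!\int_{B_r}|\bT_\kappa| .
\]
Taking $r$ small and letting $\kappa\to0$ proves the lower bound. H\"older's inequality then gives
\[
\liminf_{\kappa\to0}\|\bT_\kappa\|_{L^1(0,t_0;L^p)}\ge c\,r^{3/p-2}
\]
for all small $r$. If $p>3/2$, the right hand side tends to infinity as $r\to0$.\qed

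\begin{rem}
Assumption {\bf A3} is needed in full only to make $\beta$ infinitely differentiable. Suppose instead that $W\ge c|\bF|^p-C$ on $SL(d)$, with $p\ge N(4l+1)$ for an integer $l\ge5$. By \eqref{theta}, the function $\omega(s)=\max(s,0)^l$ satisfies \eqref{omega}, and it gives $\beta\in C^{l-1}$. Using the $H^3$ solutions from the proof of Lemma \ref{lem:local}, Theorems \ref{thm:1} and \ref{thm:2} then hold with $\phi_0\in C_c^{l-1}$ and $k\le l-1$. This covers Ogden energies with large exponents. We have not tried to optimize $p$.
\end{rem}

\section{Conclusion}
We have shown that Newtonian viscosity, a convex stored energy and an exact energy balance do not prevent singularities in an incompressible solid--liquid mixture at large strains. Smooth solutions break down even in two dimensions, without inertia, and arbitrarily close to the liquid at rest. When the solutions with inertia in $\R^3$ are continued by hyperviscosity, their stress concentrates where the two beads meet, and it leaves $L^2$ as the regularization is removed.

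The argument uses that the modulus vanishes in the liquid, that the phase field is transported, and that the solid stiffens rapidly. It also relies on symmetric data whose solid region has cusps. It does not decide global regularity for the Neo--Hookean or Oldroyd-B systems, for a uniformly positive modulus, or for a uniformly positive mobility. Nor does it exclude global weak solutions whose stress is only integrable.

\end{document}
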